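\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\TT}{\mathbb T}\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}\newcommand{\Oo}{\mathcal O}\newcommand{\FF}{\mathcal F}
\newcommand{\wt}{\widetilde}\newcommand{\db}{\bar\partial}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Int}{\operatorname{Int}}

\title[Dolbeault cohomology of toric quotients]{Dolbeault cohomology of toric Kato manifolds and other toric quotients}
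\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact quotients of invariant domains of toric varieties, possibly of non-finite type, by groups of monomial maps. Toric Kato manifolds are the basic examples. For virtually abelian groups, we give a topological formula for $H^q(X,\Omega^p\otimes L)$, valid for all $p,q$ and all monomial line bundles $L$. On a toric Kato manifold this covers every holomorphic line bundle. We deduce the Hodge decomposition for an arbitrary group whose multipliers have modulus one, and for a cyclic group whose algebraic multipliers have modulus one. Finally, in each dimension $n\geq3$ we construct quotients of a toric variety by $\ZZ$ for which the Hodge decomposition fails.
\end{abstract}
\maketitle

\section{Introduction}

A Kato manifold $X(\pi,\sigma)$ is built from a modification $\pi:\hat\BB\to\BB$ of the unit ball of $\CC^n$ at the origin and an embedding $\sigma:\overline\BB\to\hat\BB$, by removing $\sigma(\BB)$ and identifying the two boundary spheres \cite{Ka}. Istrati, Otiman, Pontecorvo and Ruggiero \cite{IOPR} studied the case where $\pi$ and $\sigma$ are toric. They showed that $X$ is then the quotient of a domain in a toric variety of non-finite type by a monomial map $F(z)=\underline\lambda z^A$, with $A\in\mathrm{GL}(n,\ZZ)$. We leave aside the Hopf case, where $A$ is a permutation matrix. Then $X$ is \emph{parabolic} if $A$ permutes $n-1$ of the basis vectors, in which case the remaining coordinate satisfies $F^*z_j=\lambda_jz_j$, and \emph{hyperbolic} otherwise.

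Theorem~1.4 of \cite{IOPR} gives the numbers $h^{p,0}$ of these manifolds and, in the hyperbolic case, $h^{0,q}$ and $h^{1,q}$. It extends work of Tsuchihashi \cite{Ts}. Sankaran \cite{Sa}, who also constructed quotients by abelian groups of higher rank, had found all the Hodge numbers when $\underline\lambda=(1,\dots,1)$ and $A$ is irreducible over $\QQ$. Recently Perri \cite{Pe} computed the Hodge numbers of all Kato manifolds. He showed that they satisfy the \emph{Hodge decomposition}, meaning that $b_k=\sum_{p+q=k}h^{p,q}$ for every $k$. His proof cuts the manifold along its spherical shell.

We go further in two directions: we allow coefficients in a line bundle, and we use only the quotient description, with no shell and no positivity of $A$. A \emph{toric quotient} is a compact manifold $X=\wt X/\Gamma$, where $\wt X$ is a domain of a smooth toric variety, invariant under $\TT=(S^1)^n$, and $\Gamma$ is a torsion-free group of monomial maps. A line bundle $L$ on $X$ is \emph{monomial} if its lift has a meromorphic section $s$, invertible off the toric boundary, such that $\Gamma$ permutes the lines spanned by the sections $s_m=z^ms$, $m\in M=\ZZ^n$.

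Remove the zeros and poles of $s_m$ from $\wt X$, and divide by $\TT$ and by the stabilizer $\Gamma_m$ of $\CC s_m$. This gives a real $n$-manifold with corners $B_m$. It carries a constructible sheaf $\FF^p_m$, given by $s_m$ times the $\TT$-invariant holomorphic $p$-forms. Let $\Phi_m$ be the family of closed subsets of $B_m$ on which $\|s_m\|$ is bounded, the norm being corrected as in Definition~\ref{deftame} so that it descends. Our main result is the following (see Theorem~\ref{main}).

\begin{theorem}\label{A}
Let $X=\wt X/\Gamma$ be a toric quotient with $\Gamma$ virtually abelian, and let $L$ be a monomial line bundle. Then, for all $p$ and $q$,
\[
H^q(X,\Omega^p\otimes L)\cong\bigoplus_{[m]\in M/\Gamma}H^q_{\Phi_m}(B_m,\FF^p_m).
\]
\end{theorem}

The formula holds for any group provided that the weights $m$ are \emph{tame}, a condition which is automatic for virtually abelian groups. We do not compute the contribution of non-tame weights.

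Call $c\in\CC^*$ a \emph{multiplier} of $\Gamma$ if $\gamma^*z^m=cz^m$ for some $\gamma\in\Gamma$ and $m\in M$.

\begin{theorem}\label{B}
A toric quotient $\wt X/\Gamma$ satisfies the Hodge decomposition in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is arbitrary and all its multipliers have modulus one;
\item $\Gamma\cong\ZZ$ and every multiplier which is an algebraic number has modulus one.
\end{enumerate}
\end{theorem}

For instance, (1) applies to every group of maps $z\mapsto z^A$. It also applies to $\langle\underline\lambda z^A\rangle$ if no eigenvalue of $A$ is a root of unity.

On a toric Kato manifold, let $L_t$, $t\in\CC^*$, be the flat bundle whose sections are the functions with $F^*h=th$.

\begin{theorem}\label{C}
Let $X$ be a hyperbolic or parabolic toric Kato manifold of dimension $n\geq3$. Every $L\in\mathrm{Pic}(X)$ is monomial, so Theorem~\ref{A} computes all the groups $H^q(X,\Omega^p\otimes L)$. Moreover
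\[
h^q(X,\Omega^p\otimes L_t)=\varepsilon^{p,q}(t)+\begin{cases}b_{2p}(X),&0<p=q<n,\\0,&\text{otherwise,}\end{cases}
\]
where $\varepsilon^{p,q}(t)$ is $1$ in the following cases and $0$ in all others:
\begin{enumerate}
\item $t=1$ and $(p,q)$ is $(0,0)$, $(0,1)$, $(n,n-1)$ or $(n,n)$;
\item $X$ is parabolic, $t=\lambda_j^{l}$ for an integer $l\geq1$, and $p,q\in\{0,1\}$;
\item $X$ is parabolic, $t=\lambda_j^{-l}$ for an integer $l\geq1$, and $p,q\in\{n-1,n\}$.
\end{enumerate}
\end{theorem}

The first assertion includes the tangent sheaf $\Omega^{n-1}\otimes K_X^{-1}$. Along the way, we extend Perri's formulas to arbitrary line bundles on Kato manifolds, toric or not (Proposition~\ref{shell}).

Our last result shows that the arithmetic condition in Theorem~\ref{B} cannot be dropped (see Theorem~\ref{resonance}).

\begin{theorem}\label{D}
For every $n\geq3$ there are a smooth simply connected toric variety $X_\Sigma$ of dimension $n$ and $A'\in\mathrm{SL}(n-1,\ZZ)$ with the following property. For $0<|\lambda|<1$, the quotient of $X_\Sigma$ by $(z',z_n)\mapsto(z'^{A'},\lambda z_n)$ is a compact manifold, and the Hodge decomposition fails on it exactly when a positive power of $\lambda$ is an eigenvalue of an exterior power of $A'$. Such values of $\lambda$ exist.
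\end{theorem}

For trivial $\Gamma$, the computation of cohomology weight by weight is due to Demazure \cite{De} and Danilov \cite{Da}. The sheaves $\FF^p_m$ are twists of those of tropical cohomology \cite{IKMZ}. It is well known in mirror symmetry that the Fourier modes of $\db$ on a torus fibration are Witten deformations on the base \cite{KS,Ab,CS}; for non-compact Witten complexes see \cite{DY}. The difficulty here is that a weight may have an infinite orbit while the fibration degenerates along divisors. The proof shows that the resulting convergence conditions can be replaced by a condition on supports.

Section~2 fixes the definitions, and Section~3 proves the cohomology formula. Sections~4 and~5 apply it to the Hodge decomposition and to Kato manifolds. The examples are constructed in Section~6.

\section{Preliminaries on toric quotients}

Let $N=\ZZ^n$, let $M$ be the dual lattice, and let $\TT\subset T_N=(\CC^*)^n$ be the compact torus. We write $(z^A)_i=\prod_jz_j^{a_{ij}}$. A \emph{monomial} is a function $cz^m$ with $c\in\CC^*$ and $m\in M$. Fans are regular and may be infinite, and $X_\Sigma$ is the toric variety of the fan $\Sigma$.

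\begin{definition}
Let $\wt X\subset X_\Sigma$ be a connected $\TT$-invariant open set. Let $\Gamma$ be a torsion-free group of automorphisms $\gamma(z)=\underline\lambda_\gamma z^{A_\gamma}$ of $X_\Sigma$ which preserves $\wt X$ and acts on it properly discontinuously and cocompactly. Then $X=\wt X/\Gamma$ is a \emph{toric quotient}.
\end{definition}

The group $\Gamma$ normalizes $\TT$. It acts properly discontinuously, hence freely, on $\wt B=\wt X/\TT$. Put $B=\wt B/\Gamma$, and write $\varpi$ for the projections $\wt X\to\wt B$ and $X\to B$. The toric boundary descends to a normal crossing divisor $D\subset X$. Each $\TT$-orbit has a basis of \emph{standard neighbourhoods}, which in toric coordinates are products of discs and annuli centred at $0$. They are Stein and retract onto the orbit. Unless a group is named, ``invariant'' means $\TT$-invariant.

Let $\FF^p$ be the sheaf of invariant holomorphic $p$-forms, on $\wt B$ or on its quotients. Identify $m\in M$ with $dz^m/z^m$. Then the stalk of $\FF^p$ along the stratum of a cone $\tau$ is $\bigwedge^p(\tau^\perp\otimes\CC)$.

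\begin{lemma}\label{deRham}
We have $H^k(X,\CC)\cong\bigoplus_{p+q=k}H^q(B,\FF^p)$.
\end{lemma}
\begin{proof}
On a standard neighbourhood, the invariant holomorphic forms are closed and map isomorphically onto the de Rham cohomology. Hence $\FF^\bullet$, with zero differential, is quasi-isomorphic to the direct image of the smooth de Rham complex.
\end{proof}

\begin{definition}
A line bundle $L$ on $X$ is \emph{monomial} if its lift to $\wt X$ has a meromorphic section $s$, with no zeros or poles in $T_N$, such that $\gamma^*s/s$ is a monomial for each $\gamma\in\Gamma$.
\end{definition}

Examples are $K_X$, the bundles of divisors supported on $D$, and the flat bundles $L_\rho$ defined by characters $\rho$ of $\Gamma$. For $L_\rho$ we always take $s$ flat.

Put $s_m=z^ms$. The relation $\gamma^*s_m\in\CC^*s_{\gamma^*m}$ defines an affine action of $\Gamma$ on $M$. The stabilizer $\Gamma_m$ acts on $s_m$ through a character $c_m$. Put
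\[
\overline Y_m=\wt X/\Gamma_m,\qquad Y_m=(\wt X\setminus|\mathrm{div}\,s_m|)/\Gamma_m .
\]
Let $B_m\subset\wt B/\Gamma_m$ be the image of $Y_m$, and let $\FF^p_m$ be the sheaf on $B_m$ obtained by descent from $s_m\FF^p$.

Choose a Hermitian metric on $L$ and average $\log\|s\|$ over $\TT$. This gives a metric on $L$ for which all the functions $\|s_m\|$ are invariant, and we fix it from now on.

\begin{definition}\label{deftame}
A weight $m$ is \emph{tame} if there is a smooth invariant function $u$ on $\wt X$, with $du$ bounded for a metric lifted from $X$, such that $f_m=\log\|s_m\|-u$ is $\Gamma_m$-invariant. Given $u$, we denote by $\Phi_m$ the family of closed subsets of $B_m$ on which $f_m$ is bounded above.
\end{definition}

The function $f_m$ is continuous on $B_m$, so $\Phi_m$ is a paracompactifying family of supports.

\begin{lemma}\label{tame}
The weight $m$ is tame if $\log|c_m|$ extends to a homomorphism $\Gamma\to\RR$, if the orbit of $m$ is finite, or if $\Gamma$ is virtually abelian.
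\end{lemma}
\begin{proof}
Choose an invariant $\eta\in C_c^\infty(\wt X)$ with $\eta\geq0$ and $\sum_\gamma\eta\circ\gamma^{-1}=1$. If $\ell$ extends $\log|c_m|$, put $u=\sum_\gamma\ell(\gamma)\,\eta\circ\gamma^{-1}$. Then $u\circ\gamma=u+\ell(\gamma)$, so $du$ descends to $X$ and $m$ is tame.

Tameness for a finite index subgroup $\Gamma'$ implies tameness for $\Gamma$: average $f_m$ over the cosets of $\Gamma_m\cap\Gamma'$ in $\Gamma_m$. The other two cases thus follow from the first, with $\Gamma'=\Gamma_m$ or $\Gamma'$ abelian.
\end{proof}

\section{Cohomology of monomial line bundles}

We fix $X$, a monomial line bundle $L$ and a degree $p$.

\subsection{Weights}
In a standard neighbourhood, substitute $z_i=w_i^3$ for each disc coordinate. These charts give $X$ an orbifold structure, whose only purpose is the bound in Lemma~\ref{transport}(3). In this section, smoothness refers to these charts. Fix an orbifold Hermitian metric on $X$, with volume form $dV$. After averaging, its lift to $\wt X$ is invariant.

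Consider the $L$-valued $(p,q)$-forms $\alpha$ on $X\setminus D$ such that $\alpha$ and $\db\alpha$ are square integrable near each point of $X$. In a chart, $\db\alpha$ is then also the distributional derivative across $D$, by \cite[VIII, Lemma~7.3]{Dem}. The holomorphic forms in $w$ fixed by the deck group of a chart are exactly the pull-backs of holomorphic forms in $z$. By the $L^2$ Dolbeault lemma, we obtain a fine resolution of $\Omega^p\otimes L$.

A form on an invariant open subset of $\wt X$ has \emph{weight} $m$ if it equals $s_mb$ on $T_N$, with $b$ invariant. The forms of weight $m$ with the above local integrability define fine sheaves $\mathcal A^q_m$ on $\wt B/\Gamma_m$. Cartan's Theorem~B on standard neighbourhoods, followed by Fourier projection, shows that $\mathcal A_m^\bullet$ resolves the sheaf $\mathcal G^p_m$ of holomorphic $L$-valued $p$-forms of weight $m$. Note that $\mathcal G^p_m|_{B_m}=\FF^p_m$.

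Let $C_{(2)}^\bullet$ be the complex of global sections of $\mathcal A^\bullet_m$ with $\alpha,\db\alpha\in L^2(\overline Y_m)$. Its terms are complete for the graph norm. Denote its cohomology by $H^{p,q}_m(L)$. If the orbit of $m$ is finite, then $\overline Y_m$ is compact and
\begin{equation}\label{finite}
H^{p,q}_m(L)=H^q(\wt B/\Gamma_m,\mathcal G^p_m).
\end{equation}

\begin{lemma}\label{fourier}
We have $H^q(X,\Omega^p\otimes L)=\bigoplus_{[m]\in M/\Gamma}H^{p,q}_m(L)$, with finitely many nonzero terms.
\end{lemma}
\begin{proof}
Lift a form $\alpha$ to $\wt X$ and expand it in a Fourier series $\sum\alpha_m$. Invariance under $\Gamma$ means that $\gamma^*\alpha_m=\alpha_{\gamma^*m}$. Parseval's identity on an invariant fundamental domain gives
\[
\|\alpha\|^2_{L^2(X)}=\sum_{[m]}\|\alpha_m\|^2_{L^2(\overline Y_m)} .
\]
Since $\db$ preserves weights, the $L^2$ Dolbeault complex of $X$ is the Hilbert sum of the complexes $C_{(2)}^\bullet$. Its cohomology is finite-dimensional, so $\db$ has closed range. A cocycle with exact components is therefore exact, and the lemma follows.
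\end{proof}

\subsection{Radial flows}
Fix a tame weight $m$ and a corresponding function $u$. Using a partition of unity, choose Euclidean norms $|\cdot|_x$ on $N_\RR$, smooth and invariant in $x\in\wt X$, with $|A_\gamma v|_{\gamma x}=|v|_x$. They induce norms on $M_\RR$ and isomorphisms $\sharp:M_\RR\to N_\RR$.

For a smooth invariant map $\xi:\wt X\to N_\RR$, put
\[
Z_\xi=\sum_j\xi_jz_j\partial_{z_j},\qquad R_\xi=Z_\xi+\overline Z_\xi .
\]
We call $\xi$ \emph{admissible} if $|\xi(x)|_x$ is bounded and $\xi\circ\gamma=A_\gamma\xi$ for $\gamma\in\Gamma_m$. Then $R_\xi$ is a bounded vector field on the complete orbifold $\overline Y_m$, tangent to the toric strata. Its flow $\varphi_t$ exists for all times and preserves $Y_m$.

Write $Z_j,R_j$ for the fields of the basis vectors of $N$. On $(p,q)$-forms define
\[
P_\xi b=\sum_j\bigl(\xi_j\,\mathcal L_{R_j}b+2\,\db\xi_j\wedge(\overline Z_j\lrcorner\,b)\bigr).
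\]
This is independent of the basis, and $P_\xi(hb)=(R_\xi h)b+hP_\xi b$ for functions $h$. Hence there is a Hermitian endomorphism $S_\xi$, depending linearly on the $1$-jet of $\xi$, such that
\begin{equation}\label{defS}
2\,\mathrm{Re}\langle P_\xi b,b\rangle\,dV=\mathcal L_{R_\xi}(|b|^2dV)+2\langle S_\xi b,b\rangle\,dV .
\end{equation}
We write $|S_\xi|$ for its pointwise operator norm, taken over all $q$.

Define $\mu_m:\wt X\to M_\RR$ by $\langle\mu_m,v\rangle=R_v\log\|s_m\|$. It extends smoothly across the boundary, because $s_m$ is locally a monomial times a holomorphic frame. Finally, put
\[
\kappa_\xi=\langle\mu_m,\xi\rangle-|R_\xi u|-|S_\xi| .
\]
Then $\kappa_{\xi+\xi'}\geq\kappa_\xi+\kappa_{\xi'}$, and $R_\xi f_m\geq\kappa_\xi$ on $Y_m$.

\begin{lemma}\label{transport}
\begin{enumerate}
\item An admissible $\xi$ defines a one-parameter group $\Psi_t$ of automorphisms of the complex $\mathcal A^\bullet_m(B_m)$. The support of $\Psi_t\alpha$ is $\varphi_{-t}(\operatorname{supp}\alpha)$, and for $t\geq0$
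\begin{equation}\label{decay}
|\Psi_t\alpha|^2dV\leq\exp\Bigl(-2\int_0^t\kappa_\xi\circ\varphi_r\,dr\Bigr)\,\varphi_t^*(|\alpha|^2dV).
\end{equation}
If $\iota$ is contraction with $2\overline Z_\xi$ and $J=\int_0^1\iota\Psi_t\,dt$, then $\Psi_1-1=\db J+J\db$.
\item For $v\in N_\RR$ and an invariant function $a\geq0$, we have $\kappa_{av}\geq a\kappa_v-C_n|da|\,|R_v|$, where $C_n$ depends only on $n$.
\item If $z_i$ is a disc coordinate of a standard neighbourhood and $Z_v=\pm z_i\partial_{z_i}$, then $|S_v|\leq1/3$ along $\{z_i=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equation $\partial_tb_t=P_\xi b_t$ is a linear ordinary differential equation along the flow lines. It is solved by smooth bundle automorphisms over the flow, commuting with $\TT$ and $\Gamma_m$, and $b_t(x)$ is determined by $b_0(\varphi_tx)$. Set $\Psi_t(s_mb_0)=s_mb_t$.

For invariant $b$ we have $\mathcal L_{Z_j}b=\mathcal L_{\overline Z_j}b$, so Cartan's formula gives $P_\xi b=(\db\iota+\iota\db)b$. Thus $\db b_t$ solves the same transport equation, and $\Psi_t$ commutes with $\db$. Integration in $t$ gives the homotopy formula. These identities extend from smooth forms by regularization.

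By \eqref{defS}, the densities $\nu_t=\|s_m\|^2|b_t|^2dV$ satisfy
\[
\partial_t\nu_t\leq\mathcal L_{R_\xi}\nu_t-2\bigl(\langle\mu_m,\xi\rangle-|S_\xi|\bigr)\nu_t\leq\mathcal L_{R_\xi}\nu_t-2\kappa_\xi\nu_t .
\]
Gronwall's lemma, applied to $\varphi_{-t}^*\nu_t$, gives the pointwise bound \eqref{decay}.

(2) By the definitions, $S_{av}-aS_v$ is a universal bilinear expression in $da$ and $R_v$.

(3) Take the plus sign, so that $Z_v=\frac13w_i\partial_{w_i}$. At a point of $\{w_i=0\}$, the Lie derivative along $R_v$ multiplies $dV$ by $2/3$. It multiplies a coordinate form by $k/3$, where $k\in\{0,1,2\}$ counts its factors $dw_i$ and $d\bar w_i$. Rotation of $w_i$ is an isometry fixing the point, so $dw_i$ is orthogonal there to the other coordinate differentials. The eigenvalues of $S_v$ are therefore $(k-1)/3$.
\end{proof}

\begin{lemma}\label{field}
There are an admissible $\xi$ and a compact set $K\subset Y_m$ such that $\kappa_\xi\geq1$ on $Y_m\setminus K$.
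\end{lemma}
\begin{proof}
We first treat the ends of $\overline Y_m$. Let $K_0\subset\wt X$ be compact with $\Gamma K_0=\wt X$. We have
\[
A_\gamma^T(\mu_m\circ\gamma)=\mu_{\gamma^*m}=\gamma^*m+\mu_0 .
\]
If $|\mu_m|\leq r$ at a point of $\gamma K_0$, then $\gamma^*m$ lies in a finite set depending only on $r$. So $\gamma$ lies in finitely many cosets $\Gamma_m\gamma$. Hence $|\mu_m|$ is a proper function on $\overline Y_m$.

The map $\xi^0=\mu_m^\sharp/\sqrt{1+|\mu_m|^2}$ is admissible. Its pull-back by $\gamma$ is given by the same formula, with $\gamma^*m+\mu_0$ in place of $\mu_m$. These pull-backs are bounded in $C^1(K_0)$, uniformly in $\gamma$. Thus $S_{\xi^0}$ is bounded. So is $R_{\xi^0}u$, by tameness. We obtain $\kappa_{\xi^0}\geq|\mu_m|-C$ for some $C>0$. In particular, $\kappa_{\xi^0}\geq2$ outside the compact set $K_1=\{|\mu_m|\leq C+2\}\subset\overline Y_m$.

It remains to correct $\xi^0$ near $E\cap K_1$, where $E=\overline Y_m\setminus Y_m$. In a small standard neighbourhood $V$ of an orbit in $E$, the set $E$ is a union of hyperplanes $\{z_i=0\}$, along which $s_m$ has order $d_i\neq0$. Define $v_i\in N$ by $Z_{v_i}=\mathrm{sgn}(d_i)z_i\partial_{z_i}$. On $\{z_i=0\}$ we have $R_{v_i}=0$ and $\langle\mu_m,v_i\rangle=|d_i|\geq1$. By Lemma~\ref{transport}(3), after shrinking $V$ we have $\kappa_{v_i}\geq1/2$ on $V$ for all these $i$.

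Choose finitely many such $V$, and invariant cut-off functions $\psi_V\in C_c^\infty(V,[0,1])$, so that the interiors of the sets $\{\psi_V=1\}$ cover $E\cap K_1$. Let $\theta:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
\[
a_{V,i}=\psi_V\,\theta(\epsilon\log|z_i|),\qquad \xi=\xi^0+2(C+2)\sum_{V,i}a_{V,i}\,v_i ,
\]
each term being extended $\Gamma_m$-equivariantly.

On the support of $\psi_V$ we have $|R_{v_i}|=O(|w_i|)$ and $\bigl|d\log|z_i|\bigr|=O(|w_i|^{-1})$. Also $a_{V,i}$ vanishes unless $|z_i|\leq e^{-1/\epsilon}$. Hence $|da_{V,i}|\,|R_{v_i}|\to0$ uniformly as $\epsilon\to0$. For small $\epsilon$, Lemma~\ref{transport}(2) gives
\[
\kappa_\xi\geq\kappa_{\xi^0}+(C+2)\sum_{V,i}a_{V,i}-1 .
\]
This is at least $1$ outside $K_1$, and also on an open neighbourhood $O$ of $E\cap K_1$. Take $K=K_1\setminus O$.
\end{proof}

\subsection{The cohomology formula}
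Together with Lemmas~\ref{tame} and~\ref{fourier}, the next result proves Theorem~\ref{A}.

\begin{theorem}\label{main}
Let $L$ be a monomial line bundle on any toric quotient. If $m$ is tame then, for any choice of $u$,
\[
H^{p,q}_m(L)\cong H^q_{\Phi_m}(B_m,\FF^p_m).
\]
\end{theorem}
\begin{proof}
We regard $C_{(2)}$ as a subcomplex of $\mathcal A_m^\bullet(B_m)$. Let $C_\Phi$ be the subcomplex of sections with support in $\Phi_m$, with no global integrability condition. It computes the right-hand side, since $\mathcal A^\bullet_m$ is a fine resolution and $\Phi_m$ is paracompactifying. The intersection $C_0=C_{(2)}\cap C_\Phi$ contains all compactly supported sections. It suffices to show that $C_{(2)}/C_0$ and $C_\Phi/C_0$ are acyclic.

Take $\xi$ and $K$ from Lemma~\ref{field}. The functions $\kappa_\xi$ and $R_\xi f_m$ are bounded below, and $\iota$ is bounded. By Lemma~\ref{transport}(1), the operators $\Psi_1$ and $J$ preserve $C_{(2)}$ and $C_\Phi$. So $1-\Psi_1$ is a null-homotopic chain map on both quotients. We show that it is also bijective on them.

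Choose an invariant $\psi\in C_c^\infty(Y_m,[0,1])$ equal to $1$ near $\bigcup_{0\leq t\leq1}\varphi_{-t}(K)$, and put $Q=(1-\psi)\Psi_1$. A flow line starting in the support of $1-\psi$ avoids $K$ for $0\leq t\leq1$. This has two consequences.

First, \eqref{decay} gives, for $\alpha\in C_{(2)}$,
\[
\|Q\alpha\|\leq e^{-1}\|\alpha\|,\qquad \|\db Q\alpha\|\leq e^{-1}\|\db\alpha\|+C'\|\alpha\| .
\]
Thus $Q$ is a strict contraction for the complete norm $\|\alpha\|+\delta\|\db\alpha\|$, if $\delta>0$ is small. The series $\sum_kQ^k$ inverts $1-Q$ on $C_{(2)}$.

Second, if $\alpha$ is supported in $\{f_m\leq r\}$, then $Q\alpha$ is supported in $\{f_m\leq r-1\}$. Hence $\sum_kQ^k\alpha$ is locally finite for $\alpha\in C_\Phi$, and the same series inverts $1-Q$ on $C_\Phi$.

The two inverses agree on $C_0$, and therefore preserve it. So $1-Q$ is bijective on both quotients. Finally, $\Psi_1-Q=\psi\Psi_1$ takes its values in $C_0$, so $1-Q$ and $1-\Psi_1$ induce the same maps on the quotients. A complex with a null-homotopic automorphism is acyclic, which ends the proof.
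\end{proof}

\begin{example}
Let $X=\CC^*/\lambda^\ZZ$ and $\deg L=d\neq0$. There are $|d|$ orbits of weights. For each of them $B_m=\RR$, and $f_m(x)$ grows like a positive multiple of $-d\cdot x^2$. So $\Phi_m$ consists of all closed sets if $d>0$, and of the compact ones if $d<0$. We recover $h^0(L)=d$ and $h^1(L)=-d$ respectively.
\end{example}

\section{The Hodge decomposition}

For a flat bundle $L_\rho$, the action on $M$ is linear: $\gamma^*m=A_\gamma^Tm$. By \eqref{finite}, the weight $0$ contributes $H^q(B,\FF^p\otimes\CC_\rho)$, where $\CC_\rho$ is the local system of flat sections. Lemmas~\ref{deRham} and~\ref{fourier} then give
\begin{equation}\label{defect}
\sum_{p+q=k}h^{p,q}(X)=b_k(X)+\sum_{p+q=k}\ \sum_{[m]\neq0}\dim H^{p,q}_m(\Oo).
\end{equation}

\begin{proposition}\label{vanish}
If $m\neq0$ and $|z^m|$ is $\Gamma_m$-invariant, then $H^{p,q}_m(L_\rho)=0$ for all $p,q,\rho$. In particular, if all the multipliers of $\Gamma$ have modulus one, then
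\[
H^q(X,\Omega^p\otimes L_\rho)\cong H^q(B,\FF^p\otimes\CC_\rho).
\]
\end{proposition}
\begin{proof}
The differential of $u=\log\|s\|$ descends to $X$, so $m$ is tame with $f_m=\log|z^m|$. By Theorem~\ref{main}, we must show that $C_\Phi$ is acyclic. The map $\xi=m^\sharp/|m|$ is admissible, and $R_\xi f_m=|m|_x$. By cocompactness, nonzero lattice vectors have length at least some $\delta>0$ at all points of $\wt X$. So the corresponding $\Psi_1$ sends forms supported in $\{f_m\leq r\}$ to forms supported in $\{f_m\leq r-\delta\}$. The null-homotopic map $1-\Psi_1$ is then inverted on $C_\Phi$ by the locally finite series $\sum_k\Psi_1^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Case (1) follows from Proposition~\ref{vanish} and \eqref{defect}.

In case (2), the proposition leaves only the weights $m\neq0$ for which a generator of $\Gamma_m$ multiplies $z^m$ by a transcendental number $c$. For $l\geq1$ we have $\Gamma_{lm}=\Gamma_m$ and $B_{lm}=B_m$. Taking $f_{lm}=lf_m$, we also have $\Phi_{lm}=\Phi_m$. The sheaf $\FF^p_{lm}$ is the twist of $\FF^p$, which is defined over $\QQ$, by the rank one local system determined by $c^l$. A field automorphism of $\CC$ sending $c$ to $c^l$ thus gives a semilinear isomorphism $\FF^p_m\cong\FF^p_{lm}$. By Theorem~\ref{main}, $\dim H^{p,q}_{lm}(\Oo)$ does not depend on $l$. The weights $lm$ lie in distinct orbits, so this dimension is zero by Lemma~\ref{fourier}.
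\end{proof}

For $\Gamma=\langle\gamma\rangle$, we get an exact description of the excess in \eqref{defect}. Infinite orbits contribute nothing, by Proposition~\ref{vanish}. Let $m$ have period $d$, and let $H^q(\wt X,\Omega^p)_m$ be the cohomology on $\wt B$ of the sheaf of holomorphic $p$-forms of weight $m$. The Wang sequence of the covering $\wt B\to\wt B/\Gamma_m$ and \eqref{finite} give
\begin{equation}\label{wang}
\cdots\to H^{p,q}_m(\Oo)\to H^q(\wt X,\Omega^p)_m\xrightarrow{(\gamma^d)^*-1}H^q(\wt X,\Omega^p)_m\to H^{p,q+1}_m(\Oo)\to\cdots
\end{equation}

\section{Line bundles on Kato manifolds}

We begin with a criterion for all line bundles to be monomial.

\begin{proposition}\label{pic}
Let $X$ be a toric quotient such that $\wt X$ is simply connected and contains a $\TT$-fixed point. If $b_1(X)=h^{1,0}(X)+h^{0,1}(X)$, then every holomorphic line bundle on $X$ is monomial.
\end{proposition}
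\begin{proof}
The Chern class of a line bundle $L$ gives a section of $R^2\varpi_*\ZZ$ on $\wt B$. This sheaf is a subsheaf of the constant sheaf $\bigwedge^2M$, with zero stalk at a fixed point, so the section vanishes. Hence $L$ is trivial on standard neighbourhoods, and comes from $H^1(B,\varpi_*\Oo^*)$.

An invertible function on a standard neighbourhood has the form $z^me^h$. Sending it to the class of $h$ gives an exact sequence
\[
1\to\mathcal M\to\varpi_*\Oo^*\to\varpi_*\Oo/\CC\to0,
\]
where $\mathcal M$ is the sheaf of invertible monomials. Averaging splits off $\CC$ from $\varpi_*\Oo$, so $H^1(B,\varpi_*\Oo/\CC)=\bigoplus_{[m]\neq0}H^{0,1}_m(\Oo)$. This vanishes by \eqref{defect}. Thus $L$ has local frames with monomial transition functions.

On $\wt B$, these functions form a cocycle with values in the constant group $G=\CC^*\times M$. It is a coboundary, because $H^1(\wt B,G)$ injects into $H^1(\wt X,G)=0$. Monomial multiples of the frames therefore glue to a meromorphic section $s$. Each $\gamma^*s/s$ is locally, hence globally, a monomial.
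\end{proof}

Now let $X=X(\pi,\sigma)$ be any Kato manifold of dimension $n\geq3$. For small $\epsilon>0$, put
\[
S=\BB\setminus\overline\BB_{1-\epsilon},\qquad W=\hat\BB\setminus\sigma(\overline\BB_{1-\epsilon}).
\]
Then $X$ is obtained from $W$ by identifying $\pi^{-1}(z)$ with $\sigma(z)$ for $z\in S$. Recall that $H^q(S,\Oo)=0$ for $1\leq q\leq n-2$. Since also $H^2(S,\ZZ)=0$, line bundles on $S$ are trivial. So the pull-back to $W$ of $L\in\mathrm{Pic}(X)$ extends to a line bundle $\hat L$ on $\hat\BB$, uniquely by Hartogs' theorem. Put
\[
h^{p,q}(L)=h^q(X,\Omega^p\otimes L),\qquad \hat h^{p,q}(L)=h^q(\hat\BB,\Omega^p\otimes\hat L).
\]
The second number is finite for $q\geq1$, because higher direct images under $\pi$ are supported at the origin.

For $L=\Oo$, the following formulas and their Mayer--Vietoris proof are due to Perri \cite{Pe}. He also indicates the index argument, which he attributes to Mall.

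\begin{proposition}\label{shell}
For every $L\in\mathrm{Pic}(X)$ we have $h^{p,q}(L)=\hat h^{p,q}(L)$ if $2\leq q\leq n-2$, and
\[
h^{p,1}(L)=h^{p,0}(L)+\hat h^{n-p,n-1}(L^{-1}),\qquad h^{p,n-1}(L)=h^{p,n}(L)+\hat h^{p,n-1}(L).
\]
\end{proposition}
\begin{proof}
We omit the coefficients $\Omega^p\otimes L$ and $\Omega^p\otimes\hat L$. The Mayer--Vietoris sequence of $\hat\BB=W\cup\sigma(\BB)$ and Hartogs' theorem give $H^q(W)=H^q(\hat\BB)$ for $q\leq n-2$. The Mayer--Vietoris sequence of the gluing then gives the first assertion, together with an exact sequence
\[
0\to H^0(X)\to H^0(\hat\BB)\xrightarrow{r-\sigma^*}H^0(S)\to H^1(X)\to H^1(\hat\BB)\to0,
\]
where $r$ is restriction to $\pi^{-1}(S)$. Passing to the limit over thinner outer shells, we also have
\[
0\to H^0(\hat\BB)\xrightarrow{r}H^0(S)\to H^1_c(\hat\BB)\to H^1(\hat\BB)\to0 .
\]
Serre duality applies on $\hat\BB$, since its higher cohomology groups are finite-dimensional. It gives $\dim H^1_c(\hat\BB)=\hat h^{n-p,n-1}(L^{-1})$. In particular, $r$ is an injective Fredholm map of Fr\'echet spaces.

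As $\sigma(\BB)\Subset\hat\BB$, the map $\sigma^*$ is compact by Montel's theorem. So $r-\sigma^*$ has the same index as $r$, and
\[
h^{p,1}(L)-h^{p,0}(L)=\dim\coker r+\dim H^1(\hat\BB)=\dim H^1_c(\hat\BB).
\]
The last formula follows by Serre duality on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The bundle $\hat L_t$ is trivial. Extend $\pi$ to a toric modification $\hat\PP^n\to\PP^n$. Pull-back is injective on Dolbeault cohomology, so the Leray sequence gives
\[
\hat h^{p,q}(L_t)=h^{p,q}(\hat\PP^n)-h^{p,q}(\PP^n),\qquad q\geq1 .
\]
This vanishes for $p\neq q$ by \cite{Da}. For $0<p=q<n$ it equals $b_{2p}(\hat\PP^n)-1$, which is $b_{2p}(X)$ by \cite[\S6]{IOPR}.

By \cite[\S8]{IOPR}, the holomorphic functions on $\wt X$ are the constants in the hyperbolic case, and the entire functions of $z_j$ in the parabolic case. The logarithmic $p$-forms are trivialized by $\bigwedge^pM$. So each weight component of a holomorphic $p$-form on $\wt X$ is $z_j^l\omega$, with $\omega\in\bigwedge^pM_\CC$ and $l\geq0$, where $l=0$ in the hyperbolic case. This component is holomorphic on the shell $S\subset\CC^n$. That leaves only the constants and, in the parabolic case, the multiples of $z_j^l$ and $z_j^{l-1}dz_j$ for $l\geq1$. These forms are holomorphic on $\wt X$, and $F^*$ multiplies them by $\lambda_j^l$.

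We have found $h^{p,0}(L_t)$, and hence $h^{p,n}(L_t)=h^{n-p,0}(L_{1/t})$. Proposition~\ref{shell} and the equality $b_2=b_{2n-2}$ now give the stated numbers.

Finally, $X$ is a toric quotient with $\wt X$ simply connected \cite[\S4]{IOPR}. Any fixed point of $\hat\BB$ other than $\sigma(0)$ lies in $\wt X$, and one exists because $\pi$ is nontrivial. Since $h^{1,0}+h^{0,1}=1=b_1$, Proposition~\ref{pic} applies.
\end{proof}

\section{Examples without Hodge decomposition}

Let $n\geq3$, and let $A'\in\mathrm{SL}(n-1,\ZZ)$ be diagonalizable with positive eigenvalues, all different from $1$. For instance, take multiplication by the square of a unit $\neq\pm1$ on the integers of a totally real field of degree $n-1$. Put $A=A'\oplus1$.

Write points of $N_\RR$ as $(x^+,x^-,y)$, where $x^+$ and $x^-$ lie in the expanding and contracting subspaces of $A'$. These have dimensions $n_+,n_-\geq1$. Choose norms and $\delta>0$ with $|A'x^+|\geq e^\delta|x^+|$ and $|A'x^-|\leq e^{-\delta}|x^-|$. On the sphere $\mathbb S$ of rays of $N_\RR$, define the continuous function
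\[
h=\log\frac{|x^+|+\max(y,0)}{|x^-|+\max(-y,0)}\in[-\infty,\infty].
\]
The sets $\{h=\pm\infty\}$ are $A$-invariant. Considering the two signs of $y$ separately gives $h\circ A\geq h+\delta$. We identify cones with subsets of $\mathbb S$, and put $\Omega_h=\{|h|<\infty\}$.

\begin{lemma}
There is an $A$-invariant regular fan $\Sigma$ whose nonzero cones form a locally finite cover of $\Omega_h$.
\end{lemma}
\begin{proof}
Choose a finite union $Q\subset\{h>0\}$ of rational polyhedral cones whose interior contains the compact set $\{h\geq\delta\}$. Then $AQ\subset\Int Q$. The translates of $W=Q\setminus\Int AQ$ form a locally finite cover of $\Omega_h$. Only consecutive translates meet, and $W\cap AW=A\partial Q$.

Take a finite fan with support $W$ in which the disjoint sets $\partial Q$ and $A\partial Q$ are subfans. Let $\Delta$ be a regular fan on $\partial Q$ such that $\Delta$ and $A\Delta$ refine these subfans. Extend this subdivision to $W$ by coning each remaining cone from an interior rational ray, in order of increasing dimension. Toric resolution by star subdivisions makes the fan regular without changing its regular cones. The translates of the result form $\Sigma$.
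\end{proof}

The variety $X_\Sigma$ contains a Zariski open copy of $\CC^n$, so it is simply connected. Since $\Omega_h$ is open, the orbit closure $V(\tau)$ of every nonzero cone is a compact smooth toric variety. For $0<|\lambda|<1$, put $\gamma(z',z_n)=(z'^{A'},\lambda z_n)$.

\begin{lemma}
The manifold $X_\lambda=X_\Sigma/\langle\gamma\rangle$ is a toric quotient.
\end{lemma}
\begin{proof}
Through $\ord=-\log|\cdot|:T_N\to N_\RR$, the map $\gamma$ induces
\[
(x^+,x^-,y)\mapsto(A'x^+,A'x^-,y-\log|\lambda|).
\]
This extends by $A$ to the closed ball $N_\RR\sqcup\mathbb S$. Extend $h$ continuously to the ball by setting, on $N_\RR$,
\[
h=\log\frac{|x^+|+\log(1+e^y)}{|x^-|+\log(1+e^{-y})}.
\]
Then $h$ is proper on $U=N_\RR\sqcup\Omega_h$, and $h\circ\gamma>h$ there. On each compact set $\{|h|\leq r\}$, the increment $h\circ\gamma-h$ has a positive lower bound. Hence the action on $U$ is properly discontinuous. It is also cocompact, since every orbit meets the compact set $\{h\leq0\leq h\circ\gamma\}$.

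A set $Z\subset N_\RR$ is relatively compact in $U$ if and only if it lies within bounded distance of a finite union of cones of $\Sigma$. In toric charts one sees that this is also the condition for $\ord^{-1}(Z)$ to be relatively compact in $X_\Sigma$. Proper discontinuity can be tested on relatively compact subsets of the dense open set $T_N$, so it passes to $X_\Sigma$.

Take such a $Z$ whose translates cover $N_\RR$. The translates of the closure of $\ord^{-1}(Z)$ form a locally finite family of compact sets with dense union. They therefore cover $X_\Sigma$.
\end{proof}

For $n=3$, the domain $U$ is the one appearing, for a cyclic group, in the compactification of Margulis spacetimes \cite{CG}.

Let $\nu_p^\pm$ be the number of eigenvalues of $\bigwedge^pA$, counted with multiplicity, which belong to $\{\lambda^{\mp l}:l\geq1\}$.

\begin{theorem}\label{resonance}
The Hodge numbers of $X_\lambda$ are
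\[
h^{p,q}(X_\lambda)=h^q(B,\FF^p)+(\delta_{q,n_+}+\delta_{q,n_++1})\,\nu_p^++(\delta_{q,n_-}+\delta_{q,n_-+1})\,\nu_p^- .
\]
\end{theorem}
\begin{proof}
The nonzero periodic weights are the fixed weights $m$ with $z^m=z_n^l$, $l\neq0$. We compute their contribution using \eqref{wang}.

Demazure's argument gives $H^q(X_\Sigma,\Oo)_m\cong\wt H^{q-1}(\Omega_h\cap\{ly<0\},\CC)$. Indeed, consider the cover of $X_\Sigma$ by affine charts. Its weight $m$ \v Cech complex consists of the cochains of the full simplex on $\Sigma$ which vanish on the nerve of the family $\tau\cap\{ly<0\}$, $\tau\in\Sigma$. This family is a locally finite closed convex cover of $\Omega_h\cap\{ly<0\}$.

For $l>0$, the latter set is $\{y<0,\ x^+\neq0\}\simeq S^{n_+-1}$. For $l<0$, it is $\{y>0,\ x^-\neq0\}\simeq S^{n_--1}$. On both sets, $A$ is isotopic to the identity through the real powers $A^t$. So $H^\bullet(X_\Sigma,\Oo)_m$ is a line, in degree $n_+$ or $n_-$ according to the sign of $l$, and $\gamma^*$ acts on it by $\lambda^l$.

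The sheaf of logarithmic $p$-forms is $\Oo\otimes\bigwedge^pM$. Its quotient by $\Omega^p$ has a finite filtration, whose graded pieces are identified by residues with $\bigoplus_{\dim\tau=k}\Omega^{p-k}_{V(\tau)}$, $k\geq1$. The Hodge groups of the compact toric varieties $V(\tau)$ have weight zero \cite{Da}. Hence, equivariantly,
\[
H^q(X_\Sigma,\Omega^p)_m\cong H^q(X_\Sigma,\Oo)_m\otimes\textstyle\bigwedge^pM .
\]
On this space $\gamma^*$ is the diagonalizable map $\lambda^l\bigwedge^pA^T$. Now apply \eqref{wang} and sum over $l$.
\end{proof}

The eigenvalues of the exterior powers of $A$ are those of the exterior powers of $A'$. This set is stable under inversion, since $\det A'=1$. Theorem~\ref{D} thus follows from Theorem~\ref{resonance} and Lemma~\ref{deRham}.

\begin{example}
Take $A'=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\lambda=(3-\sqrt5)/2$. Then $n_\pm=1$ and $\nu_1^\pm=\nu_2^\pm=1$. For the threefold $X_\lambda$, the sum $\sum_{p+q=k}h^{p,q}$ exceeds $b_k$ by $2$, $4$ and $2$ for $k=2$, $3$ and $4$.
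\end{example}

\begin{remark}
The manifolds $X_\lambda$ are not locally conformally K\"ahler, so they do not contradict the conjecture of Ornea and Verbitsky recalled in \cite{Pe}. Otherwise, averaging would give an invariant K\"ahler form on $X_\Sigma$ which $\gamma$ multiplies by a constant. Its volume would be infinite.

Let $\mu$ be its moment map, and let $v$ generate a ray of $\Sigma$. The function $\langle\mu,v\rangle$ is constant on the divisor of $v$, and monotone along the flow lines of $-R_v$ in $T_N$, all of which converge to that divisor. With a suitable sign convention, it is therefore bounded below for every such $v$. These vectors generate $N_\RR$ as a convex cone, so $\mu$ is bounded. Since $\mu$ is injective on $T_N/\TT$, the volume is finite, a contradiction.
\end{remark}

\end{document}
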